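\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\pf}[1]{\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\plan}[1]{\begin{center}#1\end{center}}
\newcommand{\bn}{\mathbf{n}}
\begin{document}
\title{Non-Universality of Random Planar Graphs with~Degree~Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelled planar graphs, cubic planar graphs and $4$-regular planar graphs are all counted by formulae of the shape $gn^{-7/2}\gamma^nn!$. For planar maps, general theorems show that constraints on the degrees affect neither the counting exponent nor the scaling limit. We prove that the corresponding universality statements for planar graphs are false, even when the degrees are bounded.

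There is a constant $\Delta$ and a non-empty \emph{open} set of positive weights on the degrees $1,\ldots,\Delta$ for which the exponent is $-5/2$. There is also a non-empty open set of degree distributions for which the uniform random planar graph with given degrees has treewidth $O(\log n)$ and converges, at scale $n^{1/2}$, to the Brownian continuum random tree. Finally, for one fixed bound on the degrees, every Riemannian $2$-sphere is a scaling limit of uniform random planar graphs with given degrees.
\end{abstract}

\section{Introduction}

\subsection*{Random Planar Graphs}

All our graphs are simple. Gim\'enez and Noy \cite{gn} proved that the number of planar graphs on $\{1,\ldots,n\}$ is asymptotic to $gn^{-7/2}\gamma^nn!$, and a uniformly random connected one has diameter $n^{1/4+o(1)}$ \cite{cfgn}. Tree-like classes, such as the outerplanar graphs, behave differently. Their exponent is $-5/2$, their diameter has order $n^{1/2}$, and their scaling limit is Aldous's Brownian continuum random tree (the CRT) \cite{psw}.

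Dowden \cite{dow} studied how a random planar graph responds to bounds on its degrees. He found that its small components and subgraphs behave much as before, and that a growth constant still exists. More is known in special cases. The exponent is $-7/2$ for cubic \cite{bklm} and for $4$-regular \cite{nrr} planar graphs, and random connected cubic planar graphs converge to the Brownian sphere \cite{afl,stu}. Our subject is the general question behind this work: can constraints on the degrees change the large-scale nature of a random planar graph?

\subsection*{Degree Constraints}

We shall use the two standard models. Given weights $w=(w_1,\ldots,w_\Delta)$, put $w_d=0$ for all other $d$, and let
\[
W(G)=\prod_{v\in V(G)}w_{\deg(v)},\qquad Z_n(w)=\sum_GW(G),
\]
where the sum is over planar graphs on $\{1,\ldots,n\}$. We write $P_{n,w}$ for the random graph that equals $G$ with probability $W(G)/Z_n(w)$. Given a degree sequence $\mathbf d$, we write $P_{\mathbf d}$ for a uniformly random planar graph with that degree sequence.

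Unusual behaviour is easy to obtain at the boundary of what is feasible: a connected graph with degree sum $2n-2$ is a tree. It is much less clear that it can survive when every degree from $1$ to $\Delta$ has a positive, freely variable frequency, because the graph then contains linearly many local irregularities. Our main results show that it can.

\subsection*{Summary of Results}

Throughout, graphs carry the graph distance, limits of metric spaces are in the Gromov--Hausdorff sense, and `a.a.s.'\ means with probability tending to $1$. In each row below, $\Delta$ is an absolute constant.

\begin{center}
\begin{tabular}{p{4cm}|p{7cm}}
Constraint & Behaviour\\ \hline
Weights $w$ in a non-empty open subset of $(0,\infty)^\Delta$ & $Z_n(w)\sim gn^{-5/2}\gamma^nn!$. The graph $P_{n,w}$ a.a.s.\ has treewidth $O(\log n)$, and its giant component converges to the CRT at scale $n^{1/2}$ (Theorem~\ref{weights}).\\ \hline
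Degree frequencies in a non-empty open set of distributions on $\{1,\ldots,\Delta\}$ & The uniform graph $P_{\mathbf d}$ a.a.s.\ has treewidth $O(\log n)$, and its giant component converges to the CRT at scale $n^{1/2}$ (Theorem~\ref{sequences}).\\ \hline
Suitable degree sequences with entries at most $\Delta$ & Any given Riemannian $2$-sphere is the scaling limit of $P_{\mathbf d}$ (Theorem~\ref{spheres}).
\end{tabular}
\end{center}

The first row also holds for triangulations (Proposition~\ref{triang}). Our values of $\Delta$ are enormous, and our weights are far from equal. In particular, we do not decide what happens when every weight is $0$ or $1$, as in the degree intervals of \cite{dow}.

\subsection*{Overview of Paper}

Section~\ref{prev} describes earlier work and the tools we borrow. In Section~\ref{ineq}, we shall find a linear function of the degree frequencies that measures how far an arbitrary planar graph is from obeying a given set of local rules. In Section~\ref{necks}, we shall cut planar graphs into a tree of `pieces'. Section~\ref{tiles}, the centre of the argument, provides weights under which large pieces are exponentially rare. We shall deduce the main theorems in Sections~\ref{enum} and~\ref{dist}, and deal with arbitrary spheres in Section~\ref{other}.

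\section{Previous Results}\label{prev}

For planar \emph{maps}, in which loops and multiple edges are allowed, universality is well established. Rooted maps with degrees in a given set have exponent $-5/2$, the rooted counterpart of $-7/2$, apart from degenerate cases \cite{bc,cdk}. Collet, Drmota and Klausner \cite{cdk} record the belief that this holds for every reasonable family of maps. Marzouk \cite{mar} proved that uniform bipartite maps with given face degrees converge to the Brownian sphere under a second moment condition, which covers all non-degenerate distributions of bounded support.

Tree-like phases of planar maps and graphs have been obtained by giving a weight to each block \cite{fs,ksw}. Such a weight rewards small cuts directly, whereas a weight on degrees only sees the number of edges at a vertex.

The closest work in technique is that of Zhang and Tian \cite{zt}, who proved that recognising planar degree sequences is NP-complete. They force edges of a triangulation by inserting layers of vertices of degree $3$, leaving some faces empty, and reading the empty faces from the parities of the degrees. The `inflations' of Section~\ref{ineq} are a version of their construction, and Lemma~\ref{stab}(iii) is essentially their argument. What we add there is the linear inequality (ii), valid for graphs that do \emph{not} have the intended degrees.

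Section~\ref{tiles} is a Peierls-type argument. It is guided by the principle, familiar in physics \cite{adj}, that a large amount of matter turns a random surface into a branched polymer. Our passage from a tree of small pieces to the CRT follows the method of \cite{psw}.

We shall use Tutte's result \cite{tut} that there are only exponentially many unlabelled triangulations of order $h$, together with the next three propositions.

\begin{Proposition}[Local limit theorem; see \cite{br}, Section 22]\label{llt}
Let $S_M$ be the sum of $M$ independent copies of a random vector with mean $\xi$ and an exponential moment. Suppose that its values lie in a lattice $\Gamma\subset\mathbb R^d$ of rank $d$, and that their differences generate $\Gamma$. Then, uniformly for $v\in\Gamma$,
\[
\mathbf P[S_M=v]=M^{-d/2}\left(f\left((v-M\xi)/\sqrt M\right)+o(1)\right),
\]
where $f$ is $\det\Gamma$ times the centred normal density with the same covariance.
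\end{Proposition}

The usual Fourier proof is uniform over small exponential tilts of the distribution. By tilting, we therefore also have
\begin{equation}\label{tail}
\mathbf P[S_M=v]\le CM^{-d/2}e^{-c\min\{u^2/M,\,u\}},\qquad u=\|v-M\xi\|.
\end{equation}

\begin{Proposition}[\cite{bm}]\label{crt}
Take a uniform plane tree with $M\to\infty$ vertices and a given number of vertices of each out-degree. Suppose that the empirical out-degree distribution converges to a law with mean $1$ and variance $\sigma^2\in(0,\infty)$, that its variance tends to $\sigma^2$, and that the largest out-degree is $o(\sqrt M)$. Then the tree, with distances multiplied by $\sigma/(2\sqrt M)$, converges in distribution to the CRT.
\end{Proposition}

The last tool, needed only in Section~\ref{other}, concerns Wang tiles. Let us say that a tiled $L\times L$ square \emph{displays} the following data: a flag (red or not), shown on every tile, and for each side an arrow, a bit and a positive integer $b<L/2$. The arrow and bit are shown on every unit edge of that side, and $b$ is shown by marking the first $b$ and last $b$ of these edges.

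\begin{Proposition}[standard; see \cite{ber,drs}]\label{wang}
For any decidable set of such data, there is a finite set of Wang tiles, with some edge colours designated as boundary colours, that has two properties. Every tiling of a rectangle having boundary colours exactly on its boundary is a square displaying a member of the set. Every member is displayed by such a tiling for all large $L$.
\end{Proposition}

This is the usual macro-tile construction. A diagonal signal forces a square, further signals copy the data to the bottom row, and a last layer holds the computation of a Turing machine that must accept before reaching the top.

\section{A Degree Inequality}\label{ineq}

In this section, we shall write local rules into the binary digits of the degrees. We will then see (in Lemma~\ref{stab}) that one linear function of the degree frequencies bounds the number of places where these rules fail.

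\plan{D\ref{scheme}, D\ref{peel} $\longrightarrow$ \fbox{\textbf{L\ref{stab}}}}

To \emph{stack} a face of a triangulation is to insert a vertex adjacent to its three corners. In a triangulation of order at least $5$, no two vertices of degree $3$ are adjacent. Hence, if we delete some such vertices and at least five vertices remain, we obtain a triangulation from which the original arises by stacking distinct faces. This is where simplicity matters, since the statement fails when multiple edges are allowed.

\begin{Definition}\label{scheme}
A \textbf{scheme} consists of a finite set $A$ of \textbf{types}, a function $\delta:A\to\{3,4,\ldots\}$, and \textbf{links} $(A_i,A_i')$ for $1\le i\le s$. Here $A_i$ and $A_i'$ are disjoint subsets of $A$, we have $\delta=3$ on $A_i'$, and the sets $I(a)=\{i:a\in A_i\cup A_i'\}$ are different for different $a$. We put $t=2s+1$ and $\Delta=2^t(1+\max\delta)$.

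A \textbf{configuration} is a triangulation $T$ of order at least $5$ in which each vertex has a type $a$ and degree $\delta(a)$, together with, for each $i$, a perfect matching in $T$ between the vertices with types in $A_i$ and those with types in $A_i'$.

To form an \textbf{inflation} of $T$, choose a side of each edge of each matching and put $T_t=T$. For $j=t,\ldots,1$, form $T_{j-1}$ by stacking every face of $T_j$, except that when $j=2i$ we omit the faces on the chosen sides of the edges of the $i$th matching. The inflation is $T_0$.
\end{Definition}

Every face of $T_{2i+1}$ is stacked, so each omitted face of $T_{2i}$ has a newly inserted third corner. Such a vertex has only three neighbours, so the omitted faces of $T_{2i}$ are vertex-disjoint. Thus, the degrees in an inflation are among the following distinct numbers, to which we assign \emph{ranks}:
\begin{center}
\begin{tabular}{l|l}
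Degree & Rank\\ \hline
$d(a)=2^t\delta(a)-\sum_{i\in I(a)}2^{2i-1}$, for $a\in A$ & $t$\\
$3\cdot2^j$, for $0\le j<t$ & $j$\\
$5\cdot2^{j-1}$, for $j=2,4,\ldots,2s$ & $j$
\end{tabular}
\end{center}
All other degrees have rank $-1$. In any graph $G$, a vertex has the rank of its degree, and it has type $a$ if its degree is $d(a)$. We set
\[
\nu_j(v)=\begin{cases}\lceil\deg_G(v)/2^j\rceil&\text{if $v$ has rank at least $j$,}\\0&\text{otherwise.}\end{cases}
\]
In an inflation, $T_j$ consists of the vertices of rank at least $j$, and $\nu_j$ gives their degrees in $T_j$. We now try to reverse the construction in an arbitrary graph.

\begin{Definition}\label{peel}
A planar graph $G$, connected or not, is \textbf{admissible} if its degrees lie in $\{1,\ldots,\Delta\}$ and at least five of its vertices have types. Fix a triangulation $T_0\supseteq G$ with the same vertices. For $j<t$, form $T_{j+1}$ from $T_j$ by deleting the vertices of rank $j$ that have degree $3$ in $T_j$. A \textbf{hole} at level $j\ge1$ is a face of $T_j$ that is not stacked in $T_{j-1}$.
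\end{Definition}

Write $\deg_j$ for the degree in $T_j$. If $v\in T_j$ lies on $u_j(v)$ holes at level $j$, then
\begin{equation}\label{double}
\deg_{j-1}(v)=2\deg_j(v)-u_j(v).
\end{equation}
By induction, $\deg_j(v)\ge\nu_j(v)$. We put
\[
\epsilon_j=\sum_{v\in T_j}(\deg_j(v)-\nu_j(v)),\qquad \epsilon=\sum_{j=0}^t\epsilon_j.
\]
A vertex is \emph{faulty} if it contributes to $\epsilon$, and \emph{sound} otherwise. A hole is \emph{regular} if its level is some $2i$, its corners are sound, one has its type in $A_i$ and another has its type in $A_i'$.

\begin{Lemma}\label{stab}
For every scheme, there is a function $E:\{1,\ldots,\Delta\}\to\mathbb Z$ and an integer $E_0$ such that the \textbf{excess} $k(G)=\sum_vE(\deg_G(v))-E_0$ of an admissible graph has the following properties:

(i) if $G$ is an inflation, then $k(G)=0$;

(ii) $k(G)\ge\epsilon+(\text{the number of irregular holes})$;

(iii) if $k(G)=0$, then $G$ is an inflation.
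\end{Lemma}
\pf{Sketch of Proof}
Euler's formula fixes the degree sum of each $T_j$. All errors have the same sign, so they cannot cancel, and their total can be read from the degrees of $G$.

\medskip
\pf{Full Proof}
Let $\Lambda_0$ be the sum of $6-\nu_0(v)$ over all vertices. For $j\ge1$, let $\Lambda_j$ be the sum of $6-\nu_j(v)$ over the vertices of rank at least $j$. These are linear functions of the degree frequencies of $G$.

We have $\sum_{v\in T_j}(6-\deg_j(v))=12$, so $\epsilon_0=\Lambda_0-12$. A vertex of $T_j$ with rank less than $j$ contributes to $\epsilon_{j-1}$: either $\nu_{j-1}(v)=0$, or $\nu_{j-1}(v)=3$ and $v$ was not deleted. Hence $\epsilon_j\le\Lambda_j-12+6\epsilon_{j-1}$ for $j\ge1$, and so
\begin{equation}\label{euler}
\sum_{j=0}^t7^{t-j}(\Lambda_j-12)\ge\epsilon.
\end{equation}

Let $f$ be the number of holes with a faulty corner. There are at most $\epsilon$ faulty vertices, and $u_j(v)\le\deg_j(v)$, so $f\le(t\Delta+1)\epsilon$.

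By (\ref{double}), a sound vertex of $T_j$ lies on one hole at level $j$ if $\nu_{j-1}(v)$ is odd, and on none otherwise. Consider a hole with three sound corners. From the table, its level is some $j=2i$, and each corner either has its type in $A_i\cup A_i'$ or has rank $j$. At most one corner has rank $j$, since such vertices have degree $3$ in $T_j$. At least one does, since otherwise the face would also be a hole at the odd level $j+1$. The other two corners are adjacent in $T_t$, so they cannot both have degree $3$ there. Thus, either the hole is regular or both types lie in $A_i$.

Let $r_i$ and $\tau_i$ count these two kinds of hole, so there are $f+\sum\tau_i$ irregular holes. Let $x_i$ and $x_i'$ count the vertices with types in $A_i$ and $A_i'$. Then $x_i\ge r_i+\tau_i$ and $x_i'\le r_i+\epsilon+3f$. Define
\[
k(G)=K\sum_{j=0}^t7^{t-j}(\Lambda_j-12)+\sum_{i=1}^s(x_i-x_i'),
\]
where $K=1+s+(3s+1)(t\Delta+1)$. This has the required form. By (\ref{euler}), it is at least $K\epsilon+\sum\tau_i-s(\epsilon+3f)\ge\epsilon+f+\sum\tau_i$, which proves (ii).

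In an inflation, $\Lambda_j=12$ and $x_i=x_i'$, which proves (i). If $k(G)=0$, then all vertices are sound and all holes are regular. Hence $G=T_0$, every vertex of $T_t$ has a type and the right degree, and the holes at level $2i$ provide the $i$th matching and its sides. This proves (iii).\done

\section{Necks}\label{necks}

We shall now decompose every connected planar graph into a tree of pieces (Lemma~\ref{decomp}), in such a way that weights multiply (Lemma~\ref{mass}).

\plan{\textbf{L\ref{decomp}} $\longrightarrow$ \fbox{\textbf{L\ref{mass}}}}

Take an octahedron and call two opposite faces $U_1,U_2$ its \emph{mouths}. For $t$ rounds, stack every face other than the mouths. Call the result $N$, and call the inserted vertices its \emph{interior}. The only subgraph of $N$ with minimum degree at least $4$ is the octahedron.

\begin{Definition}
A copy of $N$ in a connected planar graph $G$ is a \textbf{neck} if $G=G_1\cup N\cup G_2$, where $G_1$ and $G_2$ are vertex-disjoint, $G_i\cap N=U_i$, and $U_i$ lies in an icosahedron of $G_i$.

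A \textbf{piece} is a connected graph $P$ with a set of triangles, called \textbf{ports}, each lying in an icosahedron of $P$. We require that adding, for each port, a new vertex adjacent to its corners gives a planar graph with no neck that avoids the new vertices.
\end{Definition}

To \emph{cut} a neck is to keep only $G_1$ and $G_2$, with $U_1$ and $U_2$ as ports.

\begin{Lemma}\label{decomp}
Cutting all the necks of a connected planar graph leaves a set of pieces, which the necks join in a tree. Conversely, if the ports of a set of pieces are paired so as to form a tree, and each pair is joined by a copy of $N$, then the result is planar and these copies are its only necks.
\end{Lemma}
\pf{Proof}
Let $G=G_1\cup N\cup G_2$ as in the definition, and form $G_i^+$ from $G_i$ by joining a new vertex $z_i$ to $U_i$. Each $G_i^+$ is a minor of $G$. Conversely, if $G_i^+$ is planar then $G_i$ can be drawn with $U_i$ as a face. So $G$ is planar if and only if $G_1^+$ and $G_2^+$ are.

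We claim that the other necks of $G$ are exactly the necks of $G_1^+$ and $G_2^+$ that avoid $z_1$ and $z_2$. A $4$-connected subgraph of $G$ lies in $G_1$, lies in $G_2$, or is the octahedron $O$ of $N$. Hence the mouths are the only faces of $O$ that lie in icosahedra. The interior consists of the components of $G-V(O)$ with neighbours in both mouths, so a neck is determined by its octahedron.

Any other neck $N'$ therefore has its octahedron in $G_1$, say. The set $R=V(G)\setminus V(G_1)$ is connected, avoids this octahedron and contains an icosahedron, so it cannot meet the interior of $N'$. Thus $N'\subseteq G_1$, and $R$ lies on one side of $N'$. The icosahedra containing the mouths of $N'$ also lie in $G_1$. So $N'$ remains a neck when $R$ is contracted to $z_1$. In the other direction, a neck avoiding $z_1$ remains a neck when $z_1$ is replaced by $R$. This proves the claim.

Both statements now follow by cutting, or inserting, one neck at a time. No triangle becomes a port twice, since two new vertices and an icosahedron on the same triangle would give a $K_{3,3}$ minor.\done

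The degrees in a piece, and its weight $W(P)$, are always computed with a copy of $N$ attached at each port. The \emph{mass} of a set of labelled graphs, or of labelled pieces, is the sum of $W(G)/|G|!$ over the set. Let $B_m$ be the mass of the pieces with $m$ ports. Two given triangles can be joined by an octahedron in six ways, and we let $\kappa$ be six times the product of the weights of the interior vertices of $N$. The following series will govern everything:
\begin{equation}\label{phi}
\phi(w,y)=\kappa\sum_{m\ge1}mB_my^{m-2}.
\end{equation}

\begin{Lemma}\label{mass}
Let $M\ge2$. Choose labelled pieces $P_1,\ldots,P_M$, a pairing of their ports that forms a tree, and one of the six necks for each pair. Give this choice the value
\[
\frac{(\kappa/6)^{M-1}}{M!}\prod_{i=1}^M\frac{W(P_i)}{|P_i|!}.
\]
The mass of an isomorphism class of connected planar graphs with $M$ pieces is the total value of the choices producing it. If $P_i$ has $m_i\ge1$ ports, the number of pairings is $(M-2)!\prod m_i$ when $\sum(m_i-2)=-2$, and zero otherwise.
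\end{Lemma}
\pf{Proof}
The first statement follows from Lemma~\ref{decomp} and the product rule for labelled structures, because only the identity automorphism of $N$ fixes its octahedron pointwise. For the second, there are $(M-2)!/\prod(m_i-1)!$ trees with degrees $m_i$, and $\prod m_i!$ ways to assign ports to their edges.\done

\section{Tiles}\label{tiles}

In this section, we shall choose a scheme and weights for which nearly all of $\phi$ comes from two families of bounded pieces. Our aim is Lemma~\ref{critical}, which places a critical point of $\phi$ strictly inside its region of convergence.

The difficulty is that a local rule cannot distinguish a graph from its covers. We shall therefore offer $q$ versions of each rule. A component may choose its version freely, so large $q$ rewards having many small components.

\plan{L\ref{stab}, L\ref{decomp} $\longrightarrow$ \textbf{L\ref{loose}} $\longrightarrow$ \textbf{L\ref{peierls}} $\longrightarrow$ \fbox{\textbf{L\ref{critical}}}}

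For $r\in\{1,3\}$, choose $r$ vertex-disjoint faces of an icosahedron as ports, and stack the other faces to obtain a triangulation $H_r$. Let $F_r$ be its spanning subgraph consisting of the edges at the inserted vertices. Then $F_r$ is connected, with $32-r$ vertices and $60-3r$ edges.

Let $F$ consist of $q$ disjoint copies of $F_1$ and $q$ of $F_3$. The types of our scheme are the vertices of $F$. We put $\delta=3$ for inserted vertices, $\delta=11$ for corners of ports, and $\delta=10$ for the rest. Thus $\delta$ is the degree in $H_r$, increased by $2$ at the ports. Each edge $aa'$ of $F$, with $a'$ its inserted end, gives a link $(\{a\},\{a'\})$. Let $E$ and $E_0$ be as in Lemma~\ref{stab}.

Take a component of $F$, with its triangulation $H_r$, choose a side of each edge of that component, and carry out the inflation procedure in all faces except the ports. The result contains no octahedron, so it is a piece. We call it \emph{ideal}: a \emph{cap} if $r=1$ and a \emph{fork} if $r=3$. Its degrees identify the types and the layers, so there are exactly $q2^{60-3r}$ ideal pieces with $r$ ports up to isomorphism, and none has a non-trivial automorphism. Two caps joined by a neck form a \emph{dumbbell}.

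Every tree of ideal pieces is an inflation, and so has excess zero. It follows that the sum of $E(\deg(v))$ takes a single value $E_1$ on all caps and a single value $E_3$ on all forks. Writing $E_N$ for the sum over the interior of $N$, we have
\begin{equation}\label{energies}
2E_1+E_N=E_0=E_3+3(E_1+E_N).
\end{equation}

Now let $G$ be any admissible graph. Write $k=k(G)$ and $h=h(G)=|T_t|$, and note that $|G|\le3^th$. A face of $T_t$ is \emph{damaged} if its closed region contains a faulty vertex or an irregular hole. The corners of damaged faces are \emph{spoiled}. A vertex of $T_t$ has degree at most $11$ plus its contribution to $\epsilon_t$. By Lemma~\ref{stab}(ii), there are therefore at most $12k$ damaged faces and at most $36k$ spoiled vertices. Every vertex of $T_t$ without a type is faulty, and hence spoiled.

Let $J$ be the graph on the typed vertices in which the two typed corners of each regular hole are joined. Types give a homomorphism $J\to F$, which is bijective on the edges at each unspoiled vertex. So a component of $J$ with no spoiled vertex is a cover of a component of $F$. We call it a \emph{tile} if the cover has one sheet. The vertices of $T_t$ that are not in tiles are \emph{loose}, and we let $\ell$ be their number.

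Let $\mathcal G$ be the set of isomorphism classes of admissible graphs, other than dumbbells, in which no component has a fork among its pieces.

\begin{Lemma}\label{loose}
Every $G\in\mathcal G$ satisfies $h\le1400(\ell+k)$.
\end{Lemma}
\pf{Proof}
Let $X$ be a tile. Its inserted vertices have degree $3$ in $T_t$, so the three faces around each of them are as in $H_r$. Every edge of the icosahedron borders a stacked face. Hence $X$ spans a copy of $H_r$ whose faces, apart from the ports, are faces of $T_t$. This copy is induced, since $H_r$ is maximal planar.

Only the corners of ports have neighbours in $T_t-X$, and each has two. Let $abc$ be a port, and let $abc'$, $bca'$ and $cab'$ be the other faces of $T_t$ on its edges. The two extra edges at $a$ must be $ac'$ and $ab'$, and they are consecutive, so $ab'c'$ is a face. The same applies at $b$ and $c$. Thus $abc$ and $a'b'c'$ are the mouths of an octahedron whose other six faces are undamaged faces of $T_t$.

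Suppose that $a'$ lies in a tile $X'$. Its neighbours $b,c$ lie outside $X'$, and $c',b,c,b'$ are consecutive around it. So $a'b'c'$ is a port of $X'$. No edge of the octahedron then lies in $J$, so its six faces contain no holes at all. They have been stacked for $t$ full rounds, giving a copy of $N$. Sound vertices have the same edges in $G$ as in $T_0$, so this copy is a neck in a component of $G$.

Call a tile \emph{inner} if it has no loose neighbour in $T_t$. An inner tile has a neck at every port, and the holes in its other faces are exactly the regular holes on its own edges. It therefore gives an ideal piece of $G$, which must be a cap. If two inner tiles were adjacent, they would make up all of $T_t$, and $G$ would be a dumbbell. So each inner tile is attached to a port of a tile that is not inner.

The number of tiles that are not inner is at most the degree sum of the loose vertices in $T_t$, which is at most $11\ell+k$. Each tile has at most three ports and $31$ vertices, so $h\le\ell+4\cdot31(11\ell+k)$.\done

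We can now define our weights, in terms of parameters $\beta>0$ and $z\in(0,1]$:
\begin{equation}\label{w}
w_d=e^{-\beta E(d)}\times\begin{cases}\left(\dfrac{z}{q2^{60-3r}}\right)^{1/(32-r)}&\text{if $d=d(a)$ with $a$ in a copy of $F_r$,}\\[2mm]1&\text{for all other }d\in\{1,\ldots,\Delta\}.\end{cases}
\end{equation}
The ideal pieces with $r$ ports then have total mass $ze^{-\beta E_r}$, and $\kappa=6e^{-\beta E_N}$.

\begin{Lemma}\label{peierls}
If $q$ is sufficiently large, and $\beta$ is sufficiently large in terms of $q$, then for all $z\in(0,1]$ we have
\[
e^{\beta E_0}\sum_{G\in\mathcal G}30^{h(G)}W(G)\le10^{-3}.
\]
\end{Lemma}
\pf{Sketch of Proof}
By Lemma~\ref{loose}, a graph in $\mathcal G$ has either many loose vertices or a large excess. The former are suppressed by $q$ and the latter by $\beta$. We must check that all remaining choices cost only an absolute constant per vertex of $T_t$, although $t$ grows with $q$.

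\medskip
\pf{Full Proof}
Fix $h$ and $k$. We shall describe $G$ in three steps.

\underline{Step 1.} We specify $T_t$, the edges of $J$, the side of each such edge that holds its regular hole, and the spoiled vertices. For each vertex we also specify whether it has a type and, if so, the corresponding vertex of $F_1$ or $F_3$. By Tutte's bound, there are at most $C^h$ possibilities, where $C$ is an absolute constant. These data determine the tiles and $\ell$.

\underline{Step 2.} For each component $Y$ of $J$, we specify which of the $q$ copies of $F_r$ it maps to. The number of choices, multiplied by the second factors in (\ref{w}) over the vertices of $Y$, is at most $q^{1-|Y|/|F_r|}$. This equals $1$ for a tile. It is at most $q^{-|Y|/62}$ for any other component without spoiled vertices, since then $|Y|\ge2|F_r|$.

For a component with a spoiled vertex, we use the bound $q^{1-|Y|/62}$. An untyped vertex of $T_t$ contributes $1\le q^{1-1/62}$. There are at most $36k$ of these components and vertices together. So, by Lemma~\ref{loose}, the whole product is at most
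\[
q^{36k-\ell/62}\le q^{37k-h/86800}.
\]

\underline{Step 3.} We now know the level and position of every regular hole. To rebuild $T_{t-1},\ldots,T_0$ and $G$ in turn, we give one bit for each face of $T_t,\ldots,T_1$, saying whether it is an irregular hole, and one for each edge of $T_0$, saying whether it is missing from $G$. After padding with zeros, the string has length $4\cdot3^th$. At most $\epsilon_0/2$ edges are missing, so by Lemma~\ref{stab}(ii) the string has at most $k$ ones. The number of such strings is at most
\[
3^{tk}(1+3^{-t})^{4\cdot3^th}\le3^{tk}e^{4h}.
\]

The first factors in (\ref{w}) have product $e^{-\beta(E_0+k)}$. Hence the quantity in the lemma is at most
\[
\sum_{h\ge5}\left(30Ce^4q^{-1/86800}\right)^h\ \sum_{k\ge0}\left(3^tq^{37}e^{-\beta}\right)^k.
\]
We choose $q$ to make the first sum less than $1/2000$, and then $\beta$ to make the second less than $2$.\done

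From now on, $q$ and $\beta$, and hence $t$ and $\Delta$, are fixed.

\begin{Lemma}\label{critical}
There are $w^*\in(0,\infty)^\Delta$ and $y^*>0$ such that $\sum_{m\ge0}B_my^m$ converges for all $(w,y)$ in a neighbourhood of $(w^*,y^*)$, and
\[
\phi(w^*,y^*)=1,\qquad \frac{\partial\phi}{\partial y}(w^*,y^*)=0.
\]
\end{Lemma}
\pf{Proof}
Use the weights (\ref{w}) with $z\in[1/30,1/10]$, and put $y_0=e^{-\beta(E_1+E_N)}$. Let $W^+$ be the weight obtained by multiplying every $w_d$ by $1+3^{-t}$.

Take a non-ideal piece $P$ of positive weight with $m\ge1$ ports, and attach a neck and a cap at each port. The possible attachments have mass $6zy_0$ per port. The resulting graph $G$ lies in $\mathcal G$, and $P$ is its only non-ideal piece. We have $m\le h(G)$, and $W^+(P)\le e^{h(G)}W(P)$ because $|P|\le3^th(G)$. Since $2y_0\le10\cdot6zy_0$ and $10e<30$, Lemma~\ref{peierls} gives
\begin{equation}\label{error}
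e^{\beta E_0}\sum_{P\text{ non-ideal},\ m\ge1}\frac{W^+(P)}{|P|!}(2y_0)^m\le10^{-3}.
\end{equation}
The disjoint union of a fixed dumbbell and a piece of positive weight without ports also lies in $\mathcal G$. So $B_0$ is finite for the weight $W^+$ too.

Write $y=xy_0$. By (\ref{energies}) and (\ref{error}),
\[
e^{\beta E_0}\sum_{m\ge1}B_my^m=z(x+x^3)+\psi(x),
\]
where $\psi$ has non-negative coefficients and $\psi(2)\le10^{-3}$. Thus $0\le\psi'\le10^{-3}$ on $[0,1]$. Since $\kappa e^{-\beta E_0}=6y_0^2$, we obtain
\[
0\le\phi(w,xy_0)-6z\left(\frac1x+3x\right)\le0.024\qquad\text{for }x\in[1/4,1].
\]
The function $1/x+3x$ has minimum $2\sqrt3$ on this interval, and is at least $4$ at both ends. As $6z(4-2\sqrt3)>0.1$, the minimum of $\phi$ over the interval is attained in its interior. This minimum is continuous in $z$, is below $1$ when $z=1/30$, and is above $1$ when $z=1/10$. We choose $z$ to make it equal to $1$.\done

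\section{Enumeration}\label{enum}

Lemma~\ref{critical} allows us to treat the pieces as independent random variables with exponential tails. We shall check that they vary in every direction (Lemma~\ref{lattice}), obtain our open sets (Lemma~\ref{open}), and then count connected graphs (Lemma~\ref{count}).

\plan{L\ref{critical}, \textbf{L\ref{lattice}} $\longrightarrow$ \textbf{L\ref{open}} $\longrightarrow$ \fbox{\textbf{L\ref{count}}} $\longleftarrow$ P\ref{llt}, L\ref{mass}}

The \emph{degree vector} $\bn=(n_1,\ldots,n_\Delta)$ of a graph lists its numbers of vertices of each degree, and $|\bn|=\sum n_d$. Let $\bn^0$ be the degree vector of the interior of $N$. For a piece $P$ of positive weight with $m\ge1$ ports, let $X(P)$ be its degree vector plus $\bn^0$. Put
\[
\Gamma=\left\{(x,j)\in\mathbb Z^\Delta\times\mathbb Z:\ j+\textstyle\sum_ddx_d\text{ is even}\right\}.
\]

\begin{Lemma}\label{lattice}
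The vectors $(X(P),m-2)$ lie in $\Gamma$, and their differences generate it.
\end{Lemma}
\pf{Proof}
A neck adds $3\cdot2^t-1$ to the degree of each corner of a port. So the degree sum of $P$ has the parity of $m$, and the degree sum of the interior of $N$ is even. This proves the first statement.

Attach a tree by a single edge to a vertex of degree $3$ in a cap. This creates no octahedron, so the result is a piece. Giving a leaf $d-1$ new leaf neighbours changes $X$ by $e_d+(d-2)e_1$, where the $e_d$ are the unit vectors and $2\le d\le\Delta$. These changes generate all $x$ with $\sum(d-2)x_d=0$. Attaching a triangle in place of the tree changes $\sum(d-2)X_d$ by $2$. Hence we obtain every $(x,0)\in\Gamma$. Finally, a fork remains a piece if one of its triangles ceases to be called a port, and this changes $m$ by $1$.\done

Whenever $\phi(w,y)=1$, we define a \emph{random piece} by giving each labelled piece with $m$ ports the probability
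\[
\kappa\,m\,y^{m-2}\,W(P)/|P|!.
\]
If also $\partial\phi/\partial y=0$, then $\mathbf E[m]=2$ and we call $(w,y)$ \emph{critical}. We write $\mu(w)=\mathbf E[X]$. Near $(w^*,y^*)$, the vector $(X,m)$ has a uniformly bounded exponential moment, by Lemma~\ref{critical}.

\begin{Lemma}\label{open}
The critical pairs near $(w^*,y^*)$ have the form $(w,y(w))$, where $w$ ranges over a smooth hypersurface $\mathcal M$. If $\mathcal M$ is taken small enough, then $\mathcal W=\{\gamma w:\gamma>0,\ w\in\mathcal M\}$ is open, and $w\mapsto\mu(w)/|\mu(w)|$ is a diffeomorphism from $\mathcal M$ onto an open set $\mathcal D$ of probability distributions on $\{1,\ldots,\Delta\}$.
\end{Lemma}
\pf{Proof}
Put $\theta_d=\log w_d$ and $u=\log y$. In these variables, $\log\phi$ is the logarithm of the Laplace transform of a measure supported on the vectors $(X,m-2)$. By Lemma~\ref{lattice}, its Hessian is positive definite. So $\Psi(\theta)=\min_u\log\phi$ is smooth near $\log w^*$ and has a positive definite Hessian $H$. The critical pairs correspond to $\Psi=0$, and there $\nabla\Psi=\mu$.

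All entries of $\mu$ are positive, so $\{\Psi=0\}$ is a hypersurface transverse to $(1,\ldots,1)$. Hence $\mathcal W$ is open. Now let $v$ be a tangent vector along which $\mu/|\mu|$ has derivative zero. Then $v\cdot\mu=0$ and $Hv$ is a multiple of $\mu$, so $v\cdot Hv=0$ and $v=0$. The inverse function theorem completes the proof.\done

Let $c(\bn)$ be the mass of the connected planar graphs with degree vector $\bn$, and let $c_n$ be the mass of those of order $n$. Put $\alpha=(\Delta+4)/2$.

\begin{Lemma}\label{count}
There are positive continuous functions $g_1,g_2$ on $\mathcal M$ such that, locally uniformly for $w\in\mathcal M$, and with $n=|\bn|$:

(i) $c_n\sim g_1n^{-5/2}$;

(ii) $c(\bn)=O(n^{-\alpha})$ for all $\bn$;

(iii) $c(\bn)\sim g_2n^{-\alpha}$ if $\sum dn_d$ is even and $\bn-n\mu/|\mu|$ is bounded.
\end{Lemma}
\pf{Proof}
Let $S_M$ be the sum of $M$ independent copies of $(X,m-2)$. The graphs with only one piece have exponentially small mass, since $B_0$ converges in a neighbourhood of $w$. So Lemma~\ref{mass} gives
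\begin{equation}\label{walk}
c(\bn)=\frac{y^2}{\kappa}\sum_{M\ge2}\frac{\mathbf P[S_M=(\bn+\bn^0,-2)]}{M(M-1)}+O(e^{-cn}).
\end{equation}
Apply Proposition~\ref{llt} and (\ref{tail}) with $d=\Delta+1$ and $\xi=(\mu,0)$. By (\ref{tail}), the sum is $O(n^{-2}\cdot n^{-d/2}\cdot n^{1/2})=O(n^{-\alpha})$. The same bound shows that the terms with $|M-n/|\mu||>A\sqrt n$ contribute an arbitrarily small multiple of $n^{-\alpha}$ when $A$ is large.

Under the hypotheses of (iii), the target lies in $\Gamma$. The remaining terms then form $n^{-\alpha}$ times a Riemann sum for a positive Gaussian integral, which proves (iii). For (i), we use the same argument with the vector $(|X|,m-2)$, whose lattice is $\mathbb Z^2$ by Lemma~\ref{lattice}.\done

\section{Components \& Distances}\label{dist}

We can now prove our two main theorems together. We shall first see that there is a giant component (Lemma~\ref{giant}), and then that it looks like its tree of pieces (Lemma~\ref{shape}).

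\plan{L\ref{count} $\longrightarrow$ \textbf{L\ref{giant}}, \textbf{L\ref{shape}} $\longrightarrow$ \fbox{\textbf{T\ref{weights}}}, \fbox{\textbf{T\ref{sequences}}}}

We consider two cases. In case (a), $w\in\mathcal M$ is fixed and the graph is $P_{n,w}$. In case (b), the graph is uniform among planar graphs with degree vector $\bn$, where $\sum dn_d$ is even and $\bn/n\to p\in\mathcal D$. Here, for large $n$, we use Lemma~\ref{open} to choose $w^{(n)}\in\mathcal M$ with $\mu/|\mu|=\bn/n$. These weights converge to some $w\in\mathcal M$. Since weight depends only on the degree vector, probability is proportional to mass in both cases.

\begin{Lemma}\label{giant}
In both cases, the number of vertices outside the largest component is bounded in probability, and the probability of being connected tends to $\exp(-\sum_jc_j)\in(0,1)$, evaluated at $w$.
\end{Lemma}
\pf{Proof}
We treat case (b). For case (a), replace $c(\bn)$ by $c_n$ and $\alpha$ by $5/2$.

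The largest of $r$ components has at least $n/r$ vertices. So, by Lemma~\ref{count}(ii), the graphs with more than $A$ vertices outside it have mass at most
\[
O(n^{-\alpha})\sum_{r\ge2}\frac{r^\alpha}{(r-1)!}\sum_{j_2+\cdots+j_r>A}c_{j_2}\cdots c_{j_r}.
\]
As $c_j=O(j^{-5/2})$ uniformly, the double sum tends to $0$ when $A\to\infty$. For a fixed labelled graph $R$, possibly empty, the graphs that have $R$ outside their largest component contribute $(1+o(1))c(\bn)W(R)/|R|!$, by Lemma~\ref{count}(iii). The sum of $W(R)/|R|!$ over all planar $R$ is $\exp(\sum c_j)$.\done

\begin{Lemma}\label{shape}
In both cases, the graph a.a.s.\ has treewidth $O(\log n)$. There is a constant $b=b(w)>0$ such that its largest component, with distances multiplied by $bn^{-1/2}$, converges in distribution to the CRT.
\end{Lemma}
\pf{Sketch of Proof}
We condition on an event of only polynomially small mass, so exponentially unlikely events can still be ignored. Hence the pieces are small, and distances along every long chain of pieces obey a law of large numbers.

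\medskip
\pf{Full Proof}
By Lemma~\ref{giant}, we may fix the graph outside the largest component. That component is then drawn from a set of mass $\Omega(n^{-\alpha})$, so we may discard any set of mass $o(n^{-\alpha})$. By Lemma~\ref{mass}, formula (\ref{walk}) remains valid with any extra condition on the multiset of pieces placed inside the probability. Given the pieces, the tree is uniform among trees with degrees $m_1,\ldots,m_M$.

\underline{Step 1.} The exponential moment lets us assume that every piece has at most $A\log n$ vertices and at most $A\log n$ ports, for a large constant $A$. The pieces and necks are the bags of a tree-decomposition, which gives the bound on treewidth.

By Chernoff's bound, we may assume that $M=(1+o(1))n/|\mu|$. By Hoeffding's inequality for the variables truncated at $A\log n$, we may also assume that the empirical distribution of the $m_i-1$ and its variance converge to those of $m-1$. This law has mean $1$ and positive variance. Deleting the first leaf of the tree, rooting at its neighbour and ordering children at random gives a uniform plane tree with given out-degrees. So, by Proposition~\ref{crt}, the tree converges to the CRT on a scale proportional to $\sqrt n$.

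\underline{Step 2.} Give a labelled piece with an ordered pair of distinct ports, its entry and exit, the probability $\kappa y^{m-2}W(P)/|P|!$. These numbers sum to $\mathbf E[m-1]=1$. Join $j$ independent such pieces in a chain by uniformly chosen necks, and let $D_j$ be the distance from the first entry to the last exit.

Ports are cliques, so no shortest path leaves a piece through a port and returns. Vertices in opposite mouths of a neck are at distance $1$ or $2$. Hence $D_{i+j}$ differs by at most $2$ from the sum of the corresponding distances in its two independent sub-chains, and $D_j\ge j-1$. It follows that, at $w$, there is a $\lambda\ge1$ with $|\mathbf E[D_j]-\lambda j|\le2$ for all $j$.

Fix $\eta>0$, and split the chain into blocks of a fixed length greater than $10/\eta$. The distances across the blocks are independent and have a bounded exponential moment, and their means are continuous in the weights. So Chernoff's bound gives
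\[
\mathbf P[|D_j-\lambda j|>\eta j]\le Ce^{-cj},
\]
uniformly for weights in $\mathcal M$ close enough to $w$.

\underline{Step 3.} The mass of everything that can lie behind a port, including the neck, is at most $y$. Indeed, this follows by induction on height from $\kappa\sum mB_my^{m-1}=y$. Now count connected graphs with a marked directed path in their tree that has $j$ internal pieces. Those for which the internal pieces form a chain with $|D_j-\lambda j|>\eta j$ have mass at most $(y^2/\kappa)Ce^{-cj}$. Summing over $j\ge\log^2n$ gives $o(n^{-\alpha})$.

So we may assume that, for any two vertices whose pieces are at distance $j$ in the tree, the graph distance differs from $\lambda j$ by at most $\eta j+O(\log^3n)$. Every vertex is within a bounded distance of a piece, and the diameter of the tree divided by $\sqrt n$ is bounded in probability. Since $\eta$ was arbitrary, the result follows from Step 1.\done

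Multiplying all weights by $\gamma$ multiplies $Z_n$ by $\gamma^n$ and leaves $P_{n,w}$ unchanged. Thus Lemmas~\ref{open}--\ref{shape} give our first main result:

\begin{Theorem}\label{weights}
There is an integer $\Delta$ and a non-empty open set $\mathcal W\subset(0,\infty)^\Delta$ such that every $w\in\mathcal W$ has constants $g,\gamma,b>0$ with the following properties:

(i) $Z_n(w)\sim g\,n^{-5/2}\gamma^nn!$;

(ii) the number of vertices outside the largest component of $P_{n,w}$ is bounded in probability, and $\mathbf P[P_{n,w}\text{ is connected}]$ has a limit in $(0,1)$;

(iii) $P_{n,w}$ a.a.s.\ has treewidth $O(\log n)$;

(iv) the largest component, with distances multiplied by $bn^{-1/2}$, converges in distribution to the CRT.
\end{Theorem}

A uniform graph with a given degree vector is a random relabelling of a uniform graph with a corresponding degree sequence. So case (b) gives our second:

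\begin{Theorem}\label{sequences}
For the same $\Delta$, there is a non-empty open set $\mathcal D$ of probability distributions on $\{1,\ldots,\Delta\}$ with the following property. Let $\mathbf d=\mathbf d(n)\in\{1,\ldots,\Delta\}^n$ have even sum, and let its empirical distribution tend to some $p\in\mathcal D$. Then $\mathbf d$ has a planar realization for all large $n$, and $P_{\mathbf d}$ satisfies (ii), (iii) and (iv) of Theorem~\ref{weights}, with constants depending only on $p$.
\end{Theorem}

As an aside, the effect does not depend on small cuts or on forgetting the embedding:

\begin{Proposition}\label{triang}
There is a non-empty open set of positive weights for which (i), (iii) and (iv) of Theorem~\ref{weights} hold with planar graphs replaced by triangulations.
\end{Proposition}
\pf{Proof}
The quantity $3|G|-6-e(G)$ is additive over pieces, so a connected planar graph is a triangulation exactly when all its pieces are. We restrict every sum to such pieces. Ideal pieces are retained, so the proof of Lemma~\ref{critical} is unchanged. Stacking a non-port face of a cap, or forgetting a port of a fork, shows that the lattice of $(|X|,m-2)$ is still $\mathbb Z^2$. This is all that is needed for the openness of $\mathcal W$, for Lemma~\ref{count}(i), and for case (a) of Lemma~\ref{shape}.\done

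\section{Other Scaling Limits}\label{other}

If we do not ask for an open set, then far more is possible. We shall see that bounded degrees can prescribe all the local statistics of a coloured triangulation (Lemma~\ref{stars}), and that such statistics can determine an arbitrary shape (Lemma~\ref{rigid}).

\plan{L\ref{stab} $\longrightarrow$ \textbf{L\ref{stars}} $\longrightarrow$ \fbox{\textbf{T\ref{spheres}}} $\longleftarrow$ \textbf{L\ref{rigid}} $\longleftarrow$ P\ref{wang}}

In this section, a \emph{colouring} must give different colours to vertices at distance $1$ or $2$. The \emph{star} of a vertex is its colour together with the cyclic sequence of colours of its neighbours, up to rotation and reflection.

\begin{Lemma}\label{stars}
For each finite set of colours, there are $\Delta$ and $t$ with the following property. Given a coloured triangulation $T$ of order at least $5$, there is a planar degree sequence with entries at most $\Delta$, every planar realization of which is within Gromov--Hausdorff distance $t+1$ of a coloured triangulation with the same multiset of stars as $T$.
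\end{Lemma}
\pf{Proof}
We define a new scheme. Its types are all possible stars, with $\delta$ equal to twice the degree, and all sets of three colours, with $\delta=3$. For each triple $f$ and colour $x\in f$, there is a link in which $A_i'=\{f\}$ and $A_i$ consists of the stars with centre $x$ where the other two colours of $f$ are consecutive. Stacking every face of $T$ gives a configuration, and we take the degree sequence of one of its inflations.

Any planar realization has excess zero. By Lemma~\ref{stab}(iii), it is an inflation of a configuration with the same number of vertices of each type. Delete the vertices whose types are triples from this configuration. We obtain a triangulation $T'$ with $|T'|=|T|$, so each of its faces contained one deleted vertex.

The matchings show that the corners of each face have the colours of its triple. A vertex whose type is a star of degree $d$ has degree $d$ in $T'$, and lies on faces with the $d$ distinct triples prescribed by that star. So its star is its type. Finally, stacking preserves existing distances, and every vertex of the realization is within distance $t+1$ of $T'$.\done

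Let $Q$ be a simple quadrangulation of the sphere with degrees between $3$ and $6$. Form the triangulation $Q_L$ by dividing each face into an $L\times L$ grid of \emph{cells} and joining a new \emph{centre} vertex to the four corners of each cell.

\begin{Lemma}\label{rigid}
There is a finite set of colours such that, for every such $Q$ and all large $L$, the graph $Q_L$ has a colouring whose multiset of stars determines it, up to isomorphism, among all triangulations.
\end{Lemma}
\pf{Proof}
Orient the sphere, number the vertices, edges and faces of $Q$, and identify each face with a square. We attach data to each face. The side on an edge $e$ has an integer encoding the pair $(Q,e)$, an arrow towards the higher-numbered end of $e$, and a bit saying whether the face is on the left or right of the arrow. Only face number $1$ is red. The set of data arising from all numbered quadrangulations is decidable, so Proposition~\ref{wang} provides one finite set of Wang tiles. For large $L$, tile each face so as to display its data.

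The degrees of $Q_L$ are at most $12$, so it has a colouring with a bounded number of colours. Refine this by recording, at each centre, the Wang tile of its cell and the colours of its four corners in compass order.

Let $T'$ have the same multiset of stars. Then $T'$ is a union of cells, each with a Wang tile and compass directions, and around each grid vertex the cells are glued as they are somewhere in $Q_L$. Cut $T'$ along the edges with boundary colours. Each part is a flat surface whose boundary is straight except for convex right-angled corners.

By the Gauss--Bonnet formula, a part with a corner is a disc with four corners, and hence a rectangle. A part without corners can be glued only to other such parts. Since $T'$ is connected and has corners, all parts are rectangles. So they are squares displaying faces of numbered quadrangulations.

Adjacent squares meet along whole sides, with equal marks, equal arrows and opposite bits. Hence they all have the same size $L'$, come from the same $Q'$, and are glued as the faces of $Q'$ are. Thus $T'$ is a branched cover of $Q'_{L'}$. There are just four red corner cells, so the cover has one sheet. The number of red cells gives $L'=L$, and the number of marked north sides of red cells gives $Q'=Q$.\done

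\begin{Theorem}\label{spheres}
There is an integer $\Delta$ such that the following holds. Let $\Sigma$ be a Riemannian $2$-sphere, or any compact Gromov--Hausdorff limit of these. Then there are planar degree sequences $\mathbf d_i$ with entries at most $\Delta$, and numbers $s_i\to\infty$, such that any planar realizations of the $\mathbf d_i$, with distances divided by $s_i$, converge to $\Sigma$. In particular, this holds for $P_{\mathbf d_i}$.
\end{Theorem}
\pf{Proof}
It suffices to approximate a Riemannian sphere to within $O(\eta)$, for any $\eta>0$. Take a very fine triangulation by convex geodesic triangles, and add a shortest geodesic between each pair of its vertices. The faces are now small convex polygons. Replace each vertex and crossing by a tiny cycle around it. We obtain a cubic graph, with faces of perimeter at most $\eta$, whose path metric is within $\eta$ of $\Sigma$.

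For large $K$, subdivide each edge into an even number of parts of length about $1/K$. Fill each face of size $p$ with a cylindrical grid of circumference and height $p$, and close the far end with parallel chords. This creates no shortcuts between old vertices, and every new vertex is within $O(\eta K)$ steps of an old one. So we have a simple quadrangulation $Q$, with degrees between $3$ and $6$, that is within $O(\eta)$ of $\Sigma$ when distances are divided by $K$.

The distances in $Q_L$ between vertices of $Q$ are $L$ times those in $Q$. To see the lower bound, note that $Q$ is bipartite. So the distance from a fixed vertex takes the values $d,d+1,d+2,d+1$ or $d,d+1,d,d+1$ around each face. In grid coordinates, extend $L$ times this function by $Ld+x+y$ or by $Ld+\min\{x+y,2L-x-y\}$, respectively. The extension changes by at most $1$ along a grid edge and by at most $2$ across a cell, as required.

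Every vertex of $Q_L$ is within $L+1$ of a vertex of $Q$. Hence $Q_L$, with distances divided by $KL$, is within $O(\eta)$ of $\Sigma$. We now take $L$ large and apply Lemmas~\ref{rigid} and~\ref{stars}, whose constants do not depend on $Q$.\done

Two questions remain. One is to find the least $\Delta$ for which Theorem~\ref{weights} holds. The other is whether the exponent is $-7/2$ for every non-empty class of planar graphs defined by a fixed interval of degrees with upper end at least $3$. By Theorem~\ref{weights}, a proof of this would have to use more than the boundedness of the degrees and the non-negativity of the weights.

\end{document}
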